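\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{subsection}

\newcommand\bC{{\mathbb C}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\bR{{\mathbb R}}
\newcommand\cG{{\mathcal G}}
\newcommand\fg{{\mathfrak g}}
\newcommand\Aff{\operatorname{Aff}}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\id{\operatorname{id}}

\title[Finite-dimensional cancellative semigroups]
{Hilbert's fifth problem for finite-dimensional cancellative semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a connected, locally connected, locally compact,
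cancellative semigroup of finite dimension $n$ is locally modelled
on a Lie group of dimension $n$, and contains an open ideal which is
an analytic manifold with analytic product. No identity element is
required, and translations are not assumed to be open. Cancellation
is only needed locally, and local compactness may be dropped for
locally path-connected semigroups. This extends the theorem of Brown
and Houston on semigroups on manifolds, as well as that of Gleason
and Palais on groups. For monoids, we deduce a product formula for
one-parameter semigroups, and a case of the centralizing conjecture
of Hofmann and Mostert in which the compact group is arbitrary.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

A topological semigroup is a Hausdorff space with a continuous
associative product; it is cancellative if all left and right
translations are injective. Subsemigroups of Lie groups provide many
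examples, such as convex cones, invertible matrices with non-negative
entries, and compression semigroups. Hilbert's fifth problem for
semigroups asks under which topological assumptions a cancellative
semigroup is locally of this form. It goes back to Abel's work on the
associativity equation, which Hilbert discussed in the second part of
his problem (see \cite{Ac89,Ho94}).

For groups, the answer is due to Gleason, Montgomery, Zippin and
Yamabe: a locally compact group is a Lie group as soon as it is
locally connected and finite-dimensional (see \cite{Gl52,Ya53,MZ55}).
Gleason and Palais then showed that a locally path-connected group is
a Lie group whenever its compact subsets have bounded dimension
\cite{GP57}. In both theorems, the existence of Euclidean coordinates
is part of the conclusion.

For semigroups, the problem was solved by Brown and Houston when the
underlying space is a manifold \cite{BH87}. Their work was completed
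by Hofmann and Weiss, who attached to such a semigroup a homomorphism
to the quotient of a simply connected Lie group by a countable central
subgroup \cite{HW88}. Other embedding theorems assume some
differentiability, or the openness of translations; see
\cite[Chapter VII]{HHL89} and \cite{La90,LLZ98}. On a manifold, this
openness comes from invariance of domain.

But a semigroup need not be homogeneous, so that the manifold
assumption is much more restrictive than for groups. For instance, it
fails for every connected cancellative monoid other than a group
(Remark \ref{rem:glob}~(i)), and closed subsemigroups of the plane
may have different dimensions at different points. To our knowledge,
the problem has remained open for finite-dimensional semigroups.

We solve it here, in the generality of the theorems on groups quoted
above. Consider a connected topological semigroup $S$ which is either
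locally path-connected, or locally compact and locally connected.
Assume that $S$ is locally cancellative, and that the dimensions of
its compact subsets have a finite maximum $n$. We construct a simply
connected Lie group $G$ of dimension $n$, a countable central subgroup
$Z$, and a homomorphism $S \to G/Z$ which lifts near every point to a
continuous injection into $G$. Conversely, the existence of such a
homomorphism to the quotient of a Lie group implies that $S$ is
locally cancellative and finite-dimensional (Theorem \ref{thm:glob}).

The main step is a substitute for invariance of domain: any subset of
$S$ which supports a cycle of top dimension is open, and these subsets
cover an ideal on which all translations are local homeomorphisms
(Theorem \ref{thm:open}). Its starting point is that the support of
such a cycle cannot be moved by a small homotopy. Arguments of this
type were used for groups in \cite{GP57}, and for compact monoids in
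the theory of peripheral and inner points (see \cite{HuM63,LM70}). We
apply this rigidity to left and right translations in turn, and the
comparison yields openness without any homogeneity.

Once this is done, we form a local group of quotients, an idea of
\cite{BH87}. It is a local Lie group by the theorem on groups, together
with the globalization theorem of van den Dries and Goldbring
\cite{DG10}, which builds on \cite{Go10}. A developing map then gives
the global statement, in the form found for manifolds in \cite{HW88}.

One application concerns the centralizing conjecture of Hofmann and
Mostert. It predicts that the identity of a compact connected monoid
is joined to the minimal ideal within the fixed point set of any
compact group of automorphisms (see \cite{HM66}, and \cite{HM75} for
several special cases). We prove this for finite-dimensional, locally
connected monoids in which the complement of the minimal ideal is a
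cancellative subsemigroup (Corollary \ref{cor:cent}). Our method does
not settle the general conjecture, since it depends on cancellation
throughout.

Section \ref{sec:reg} contains the topological part of the proof, and
Section \ref{sec:loc} the construction of local groups; connectedness
of $S$ plays no role there. The structure theorem and its applications
occupy Section \ref{sec:glob}.

\bigskip

\noindent
{\bf Notation and conventions.}
All spaces are Hausdorff, and semigroups are non-empty, with a jointly
continuous product. The \emph{dimension} $\dim(S)$ of a space $S$ is
the supremum of the covering dimensions of its compact subspaces.

A \emph{continuum} is a compact connected space. We say that $S$ is
\emph{locally continuum-connected} if, for any point $a$ and any
neighbourhood $U$ of $a$, the union of the continua $T$ such that
$a \in T \subset U$ is a neighbourhood of $a$. This holds if $S$ is
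locally path-connected, and also if $S$ is locally compact and locally
connected. It implies that $S$ is locally connected.

A topological semigroup $S$ is \emph{locally cancellative} if every
point of $S \times S$ has a neighbourhood $A \times B$ on which the
product is injective in each variable separately. Ideals are
two-sided. A statement holds ``for $x$ near $a$'' if it holds for all
$x$ in some neighbourhood of $a$, and likewise for several variables.

We denote by $H^*$ the \v{C}ech cohomology of compact pairs, and by
$H^*_c$ the cohomology with compact supports of locally compact spaces,
both with rational coefficients; thus,
$H^*(X,A) = H^*_c(X \setminus A)$. These groups vanish in degrees
larger than the covering dimension of $X$. We use the exact sequence
of an open subset and its complement, the Mayer--Vietoris sequence,
and the fact that $H^*_c$ commutes with directed unions of open
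subsets. We also use the following form of homotopy invariance: if $T$
is a continuum and $f : (T \times Y, T \times B) \to (X,A)$ is a map
of compact pairs, then $f_t^* : H^*(X,A) \to H^*(Y,B)$ does not depend
on $t \in T$. For all this, see \cite[Chapter II]{Br97}.

Finally, we rely on two results about groups:

\smallskip

\noindent
(A) Every locally compact local group is locally isomorphic to a
topological group \cite{DG10}.

\smallskip

\noindent
(B) A locally connected topological group having a compact
neighbourhood of the identity of finite dimension is a Lie group
(see \cite[Chapter IV]{MZ55}).

\section{Regular points}
\label{sec:reg}

\subsection{Carriers}
\label{subsec:car}

In this subsection, $S$ is any non-empty space of finite dimension.
Let $n$ be the largest integer such that $H^n(X,A) \neq 0$ for some
compact subsets $A \subset X$ of $S$. Then
\begin{equation}\label{eqn:van}
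H^{n+1}_c(Y) = 0
\end{equation}
whenever $Y$ is locally closed in a compact subset of $S$.

By a \emph{carrier}, we mean a non-empty locally compact subspace
$C \subset S$ such that the natural map
$$
H^n_c(W) \longrightarrow H^n_c(C)
$$
is non-zero for every non-empty open subset $W$ of $C$. A non-empty
open subset of a carrier is again a carrier, and so is any subspace of
$S$ homeomorphic to a carrier.

\begin{lemma}\label{lem:exi}
There exists a carrier.
\end{lemma}

\begin{proof}
Choose a compact pair $(X,A)$ in $S$ such that $U := X \setminus A$
satisfies $H^n_c(U) \neq 0$, and choose a non-zero linear form $z$ on
$H^n_c(U)$. Say that an open subset $W \subset U$ is null if $z$
vanishes on the image of $H^n_c(W)$. For any open subsets $W_1$, $W_2$
of $U$, the map
$$
H^n_c(W_1) \oplus H^n_c(W_2) \longrightarrow H^n_c(W_1 \cup W_2)
$$
is surjective, since $H^{n+1}_c(W_1 \cap W_2) = 0$ by (\ref{eqn:van}).
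So finite unions of null sets are null, and hence the union $U_0$ of
all null sets is null. In particular, $C := U \setminus U_0$ is
non-empty. By the exact sequence
$$
H^n_c(U_0) \longrightarrow H^n_c(U) \longrightarrow H^n_c(C)
\longrightarrow 0,
$$
the form $z$ comes from a linear form $z'$ on $H^n_c(C)$.

Let $W$ be an open subset of $U$ which meets $C$. Then $W$ is not null.
Since the map $H^n_c(W) \to H^n_c(C)$ factors through
$H^n_c(W \cap C)$, the form $z'$ is non-zero on the image of the latter
space. Thus, $C$ is a carrier.
\end{proof}

Given an open subset $W$ of a carrier $C$, we denote by $\overline{W}$
its closure in $C$, and put $\partial W := \overline{W} \setminus W$.
We may now state the rigidity property of carriers:

\begin{lemma}\label{lem:rig}
Assume that $\overline{W}$ is compact. Let $T$ be a continuum,
$f : T \times \overline{W} \to S$ a continuous map, and $s \in T$ a
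point such that $f_s$ is injective. If $w \in W$ satisfies
$f_s(w) \notin f(T \times \partial W)$, then $f_s(w) \in f_t(W)$ for
all $t \in T$.
\end{lemma}

\begin{proof}
Assume that $f_s(w) \notin f_t(W)$ for some $t$. Put
$$
X := f(T \times \overline{W}), \quad
O := X \setminus \big( f(T \times \partial W) \cup
f_t(\overline{W}) \big).
$$
Then $X$ is compact, and $O$ is an open subset of $X$ containing
$f_s(w)$. We may view $f$ as a family of maps of pairs
$(\overline{W}, \partial W) \to (X, X \setminus O)$. By homotopy
invariance, the maps
$$
f_s^*, \; f_t^* : H^n_c(O) \longrightarrow H^n_c(W)
$$
are equal. Moreover, $f_t^* = 0$, as $f_t(\overline{W})$ does not meet
$O$.

On the other hand, $f_s$ is a homeomorphism of $\overline{W}$ onto a
closed subset $Y$ of $X$. It identifies $O \cap Y$ with a non-empty
open subset $W'$ of $W$, and $f_s^*$ is the composition
$$
H^n_c(O) \longrightarrow H^n_c(O \cap Y) \cong H^n_c(W')
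\longrightarrow H^n_c(W).
$$
The first arrow is surjective, because $H^{n+1}_c(O \setminus Y) = 0$.
The last one is non-zero, because $W$ is a carrier. So $f_s^* \neq 0$,
a contradiction.
\end{proof}

\subsection{The regular ideal}
\label{subsec:ide}

From here to the end of Subsection \ref{subsec:aff}, we assume that $S$
is a \emph{locally continuum-connected, locally cancellative
topological semigroup of finite dimension}. These assumptions are
unchanged when the product is reversed, so that each statement below
has a mirror image.

\begin{lemma}\label{lem:abs}
Let $C$ be a carrier, $c \in C$, and $a \in S$. For any neighbourhood
$W$ of $c$ in $C$, there exist open neighbourhoods $V$ of $a$ in $S$,
and $W_0$ of $c$ in $C$, such that
$$
x W_0 \subset a W \quad \text{and} \quad a W_0 \subset x W
\quad \text{for all } x \in V.
$$
\end{lemma}

\begin{proof}
Shrinking $W$, we may assume that $W$ is open in $C$, that
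$\overline{W}$ is compact, and that left multiplication by $x$ is
injective on $\overline{W}$ for all $x$ in a neighbourhood $A$ of $a$.
Then $ac$ does not lie in the compact set $a \, \partial W$. Hence there
exist open neighbourhoods $U \subset A$ of $a$, and $W_0 \subset W$ of
$c$, such that
$$
U W_0 \cap U \, \partial W = \emptyset.
$$
Choose an open neighbourhood $V$ of $a$ such that every $x \in V$ lies
in a continuum $T \subset U$ containing $a$. Now apply Lemma
\ref{lem:rig} to the product map $T \times \overline{W} \to S$ and to
any $w \in W_0$, first with $(s,t) = (x,a)$, then with $(s,t) = (a,x)$.
\end{proof}

We say that a point of $S$ is \emph{regular} if it lies in some
carrier, and we denote by $I$ the set of regular points.

\begin{theorem}\label{thm:open}
{\rm (i)} Every carrier is open in $S$.

\smallskip

\noindent
{\rm (ii)} $I$ is a non-empty, open, locally compact ideal of $S$. Left
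and right multiplication by any element of $S$ are local
homeomorphisms $I \to I$.

\smallskip

\noindent
{\rm (iii)} The maps $(x,y) \mapsto (x, xy)$ and
$(x,y) \mapsto (x, yx)$ are local homeomorphisms
$S \times I \to S \times I$.
\end{theorem}

\begin{proof}
(i) Let $C$ be a carrier, and $c \in C$. Choose a neighbourhood $A$ of
$c$ in $S$ on which right multiplication by $c$ is injective. By the
mirror image of Lemma \ref{lem:abs}, applied with $a = c$ and
$W = A \cap C$, there exists a neighbourhood $V'$ of $c$ in $S$ such
that
$$
c V' \subset (A \cap C) c.
$$
By Lemma \ref{lem:abs} itself, applied with $a = c$ and
$W = V' \cap C$, there exists a neighbourhood $V'' \subset A$ of $c$ in
$S$ such that
$$
V'' c \subset c (V' \cap C).
$$
Thus, $V'' c \subset (A \cap C) c$. Cancelling $c$, we obtain
$V'' \subset C$.

(ii) By (i) and Lemma \ref{lem:exi}, $I$ is non-empty, open and locally
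compact. Let $a \in S$, and let $c$ be a point of a carrier $C$. If $W$
is a sufficiently small open neighbourhood of $c$ in $C$, then
$\overline{W}$ is compact and left multiplication by $a$ is injective
on it. So this map takes $W$ homeomorphically onto $aW$. It follows
that $aW$ is a carrier; hence it is contained in $I$, and open by (i).
The same argument applies on the right.

(iii) The first map is continuous and locally injective. Let
$A \times W$ be an open neighbourhood of $(a,c) \in S \times I$, where
$W$ is a carrier. With the notation of Lemma \ref{lem:abs}, the image
of $A \times W$ contains $(A \cap V) \times a W_0$, which is a
neighbourhood of $(a,ac)$ by (ii). So our map is open. The second map
is treated in the same way.
\end{proof}

Assertion (iii) means that one can divide near a regular point: given
$a \in S$ and $c \in I$, the equation $xy = w$ has a unique solution $y$
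near $c$ for $(x,w)$ near $(a,ac)$, and this solution is a continuous
function of $(x,w)$. The same holds for the equation $yx = w$, with
$(x,w)$ near $(a,ca)$.

\section{The local structure at a regular point}
\label{sec:loc}

\subsection{The local group}
\label{subsec:grp}

Fix $p \in I$. For $u$ and $v$ near $p$, we define $\xi(u)$, $\zeta(v)$
and $u * v$ as the solutions near $p$ of the equations
\begin{equation}\label{eqn:def}
\xi(u) \, p = p u, \quad p \, \zeta(v) = v p, \quad
p \, (u * v) = \xi(u) \, v.
\end{equation}
By Theorem \ref{thm:open}, these are continuous functions, and
$\xi(p) = \zeta(p) = p * p = p$. (If $S$ is contained in a group, then
$u * v = u p^{-1} v$.) We write $*_p$ when the base point has to be
specified.

In the computations below, we only cancel a fixed factor from two
products whose other factors are near one and the same point. This is
allowed by local cancellation. For example,
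$$
p \, (u * v) \, p = \xi(u) \, v p = \xi(u) \, p \, \zeta(v)
= p u \, \zeta(v),
$$
and hence
\begin{equation}\label{eqn:right}
(u * v) \, p = u \, \zeta(v).
\end{equation}

\begin{proposition}\label{prop:grp}
The product $*$ makes a neighbourhood of $p$ into a local group $\cG_p$
with identity element $p$. Moreover, $\cG_p$ is locally isomorphic to a
Lie group of dimension $n$.
\end{proposition}

\begin{proof}
We have $p * v = v$ by (\ref{eqn:def}), and $u * p = u$ by
(\ref{eqn:right}). For $u$, $v$, $w$ near $p$, these equations also give
\begin{align*}
p \, ((u * v) * w) \, p & = p \, (u * v) \, \zeta(w)
= \xi(u) \, v \, \zeta(w) \\
& = \xi(u) \, (v * w) \, p = p \, (u * (v * w)) \, p.
\end{align*}
So $*$ is associative near $p$. The equation $u * v = p$ amounts to
$\xi(u) v = p^2$; thus, it has a solution $v$ near $p$ which depends
continuously on $u$. Likewise, $v' * u = p$ amounts to
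$v' \zeta(u) = p^2$, and has a continuous solution $v'$. By
associativity, $v = v'$ for $u$ near $p$. Hence $*$ restricts to a local
group structure on a sufficiently small open neighbourhood of $p$.

This local group is locally compact, locally connected and
finite-dimensional. By (A) and (B), it is locally isomorphic to a Lie
group, of dimension $d$ say. Then some open neighbourhood of $p$ is a
carrier homeomorphic to $\bR^d$. So $H^n_c(\bR^d) \neq 0$, that is,
$d = n$.
\end{proof}

\subsection{Translations and products}
\label{subsec:tra}

We now compare the local groups at different points, and express the
product of $S$ in terms of them. Both rest on the following extension
of (\ref{eqn:def}) and (\ref{eqn:right}):

\begin{lemma}\label{lem:rel}
Let $p \in I$ and $a, b \in S$. For $u$, $v$ near $p$, $x$ near $a$, and
$z$ near $b$, we have:

\smallskip

\noindent
{\rm (i)} If $xp = au$, then $xv = a \, (u *_p v)$.

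\smallskip

\noindent
{\rm (ii)} If $pz = vb$, then $uz = (u *_p v) \, b$.
\end{lemma}

\begin{proof}
In case (i), we have
$x v p = x p \, \zeta(v) = a u \, \zeta(v) = a \, (u * v) \, p$.
In case (ii), we have
$p u z = \xi(u) \, p z = \xi(u) \, v b = p \, (u * v) \, b$.
It remains to cancel $p$.
\end{proof}

\begin{proposition}\label{prop:tra}
Let $p, q \in I$.

\smallskip

\noindent
{\rm (i)} For any $d \in S$, left and right multiplication by $d$ are
local isomorphisms $\cG_p \to \cG_{dp}$ and $\cG_p \to \cG_{pd}$.

\smallskip

\noindent
{\rm (ii)} For $x$ near $p$, and $y$ near $q$, we have
\begin{equation}\label{eqn:prod}
xy = (xq) *_{pq} (py).
\end{equation}

\noindent
{\rm (iii)} For $p'$ near $p$, the map $v \mapsto p' *_p v$ is a local
isomorphism $\cG_p \to \cG_{p'}$.
\end{proposition}

\begin{proof}
(i) Both maps are local homeomorphisms by Theorem \ref{thm:open}. Let
$u$, $v$ be near $p$. Since $(dp) \, \zeta(v) = (dv) \, p$, Lemma
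\ref{lem:rel}~(ii) at the point $dp$ yields
$$
((du) *_{dp} (dv)) \, p = d u \, \zeta(v) = d \, (u *_p v) \, p.
$$
Thus, $(du) *_{dp} (dv) = d \, (u *_p v)$. Similarly, since
$\xi(u) \, (pd) = p \, (ud)$, Lemma \ref{lem:rel}~(i) at the point $pd$
yields
$$
p \, ((ud) *_{pd} (vd)) = \xi(u) \, v d = p \, (u *_p v) \, d,
$$
so that $(ud) *_{pd} (vd) = (u *_p v) \, d$.

(ii) Let $z$ be the solution near $q$ of $qz = yq$. Then
$(pq) z = (py) q$. By Lemma \ref{lem:rel}~(ii) at the point $pq$, we
obtain
$$
((xq) *_{pq} (py)) \, q = x q z = x y q,
$$
and we may cancel $q$.

(iii) We have $p \, (p' *_p v) = \xi(p') \, v$ for $v$ near $p$. So our
map is the left multiplication $\cG_p \to \cG_{\xi(p')p} = \cG_{pp'}$ by
$\xi(p')$, followed by the inverse of the left multiplication
$\cG_{p'} \to \cG_{pp'}$ by $p$. Now apply (i).
\end{proof}

\section{The structure of connected semigroups}
\label{sec:glob}

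\subsection{Affine charts}
\label{subsec:aff}

In this subsection, we assume in addition that $S$ is connected. Choose
$p_0 \in I$. Then $S p_0 S$ is a connected subset of the manifold $I$,
and hence lies in a connected component $J$ of $I$. For any $s \in S$,
the sets $sJ$ and $Js$ are connected, contained in $I$, and meet
$S p_0 S$. Thus, $J$ is a connected open ideal of $S$.

By Propositions \ref{prop:grp} and \ref{prop:tra}~(iii), the local groups
$\cG_p$, $p \in J$, are all locally isomorphic to the same connected,
simply connected Lie group $G$ of dimension $n$. Let $\Aff(G)$ be the
group of transformations
$$
G \longrightarrow G, \quad u \longmapsto \alpha(u) g
\qquad (\alpha \in \Aut(G), \; g \in G).
$$
It contains the left and right translations, and consists of analytic
maps.

We say that a germ $\psi$ of homeomorphism from a neighbourhood of
$p \in J$ to an open subset of $G$ is \emph{affine} if
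\begin{equation}\label{eqn:aff}
\psi(u *_p v) = \psi(u) \, \psi(p)^{-1} \, \psi(v)
\end{equation}
for $u$, $v$ near $p$; equivalently, $u \mapsto \psi(p)^{-1} \psi(u)$ is
a local isomorphism $\cG_p \to G$. Every local automorphism of $G$
extends uniquely to an automorphism. So $\Aff(G)$ acts simply
transitively on the set of affine germs at $p$.

Moreover, a map which is affine at $p$ is affine at all points $p'$ near
$p$. Indeed, by (\ref{eqn:aff}), its composition with the local
isomorphism of Proposition \ref{prop:tra}~(iii) is a left translate of
itself. Thus, the affine germs form a covering space of $J$, which
becomes trivial over the universal cover
$$
\pi : \widetilde{J} \longrightarrow J.
$$
This yields a \emph{developing map}: a local homeomorphism
$D : \widetilde{J} \to G$ whose composition with any local section of
$\pi$ is affine. For any deck transformation $\delta$, we have
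$D \circ \delta = h_\delta \circ D$ for a unique
$h_\delta \in \Aff(G)$, and $\delta \mapsto h_\delta$ is a homomorphism.
Also, $\widetilde{J}$ is second countable, since it is connected and
inherits a Riemannian metric from $G$. So the group of deck
transformations is countable.

Finally, choose a continuous lift
$m : \widetilde{J} \times \widetilde{J} \to \widetilde{J}$ of the
product of $J$. We do not assume that $m$ is associative.

\begin{lemma}\label{lem:dev}
The developing map may be chosen so that
\begin{equation}\label{eqn:hom}
D(m(x,y)) = D(x) \, D(y)
\end{equation}
for all $x, y \in \widetilde{J}$. Then every $h_\delta$ is the
translation by a central element of $G$.
\end{lemma}

\begin{proof}
Let $p, q \in J$, and let $\psi$ be an affine germ at $pq$. By
(\ref{eqn:prod}), we have
$$
\psi(xy) = \psi(xq) \, \psi(pq)^{-1} \, \psi(py)
$$
for $(x,y)$ near $(p,q)$. Furthermore, $x \mapsto \psi(xq)$ and
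$y \mapsto \psi(py)$ are affine at $p$ and $q$, by Proposition
\ref{prop:tra}~(i). So, near any point of
$\widetilde{J} \times \widetilde{J}$, we may write
$$
D(m(x,y)) = F(D(x), D(y)), \quad \text{where} \quad
F(u,v) = \alpha(u) \, g \, \beta(v)
$$
for some $\alpha, \beta \in \Aut(G)$ and $g \in G$. Two such maps $F$
which agree on a non-empty open set agree everywhere, by analyticity.
As $\widetilde{J} \times \widetilde{J}$ is connected, the same $F$ works
at all points.

The maps $m(m(x,y),z)$ and $m(x,m(y,z))$ lift the same map to $J$, and
hence differ by a deck transformation. So there exist
$\eta \in \Aut(G)$ and $k \in G$ such that
$$
F(F(u,v),w) = \eta(F(u,F(v,w))) \, k
$$
on a non-empty open subset of $G^3$, and therefore on the whole of
$G^3$. Explicitly,
$$
\alpha^2(u) \, \alpha(g) \, \alpha\beta(v) \, g \, \beta(w) =
\eta\alpha(u) \, \eta(g) \, \eta\beta\alpha(v) \,
\eta\beta(g \beta(w)) \, k.
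$$
Comparing this equality with its specialization at $u = 1$, we obtain
$\alpha^2 = \eta \alpha$, that is, $\eta = \alpha$. Cancel the first two
factors on each side, and compare with the specialization at $v = 1$:
this gives $\alpha\beta = \alpha\beta\alpha$, that is, $\alpha = \id$.
What remains is $g \beta(w) = \beta(g \beta(w)) \, k$. Since $g\beta(w)$
is an arbitrary element of $G$, it follows that $k = 1$ and
$\beta = \id$. Thus, $F(u,v) = ugv$. Replacing $D$ with
$x \mapsto D(x) g$ yields (\ref{eqn:hom}).

Next, let $\delta$ be a deck transformation. Then
$m(\delta x, y) = \delta' m(x,y)$ for some deck transformation $\delta'$.
By (\ref{eqn:hom}) and analyticity, $h_\delta(u) \, v = h_{\delta'}(uv)$
for all $u, v \in G$. Taking $u = 1$, and then $v = 1$, we see that
$h_\delta(u) = h_\delta(1) \, u$. In the same way, the lift
$m(x, \delta y)$ gives $h_\delta(u) = u \, h_\delta(1)$. So
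$h_\delta(1)$ is central.
\end{proof}

\subsection{Global structure}
\label{subsec:gls}

Let $Z$ be a central subgroup of a Lie group $G$; we do not assume that
$Z$ is closed, and regard $G/Z$ as an abstract group. By a \emph{local
lift} of a map $\varphi : S \to G/Z$, we mean a continuous map from an
open subset of $S$ to $G$ which induces $\varphi$ on that subset.

\begin{theorem}\label{thm:glob}
For a connected, locally continuum-connected topological semigroup $S$,
the following are equivalent:

\smallskip

\noindent
{\rm (i)} $S$ is locally cancellative and finite-dimensional.

\smallskip

\noindent
{\rm (ii)} There exist a connected, simply connected Lie group $G$, a
countable central subgroup $Z \subset G$, and a homomorphism
$$
\varphi : S \longrightarrow G/Z
$$
which admits an injective local lift near every point of $S$.

\smallskip

Under these conditions, one may take $\dim(G) = \dim(S)$. Moreover, the
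points at which $S$ is locally Euclidean of dimension $\dim(S)$ form a
non-empty open ideal. The local lifts are charts of an analytic
structure on this ideal, for which the product is analytic.
\end{theorem}

\begin{proof}
(ii)$\Rightarrow$(i) Let $a, b \in S$, and let $\psi$, $\psi'$, $\psi''$
be injective local lifts near $a$, $b$, $ab$. The map
$(x,y) \mapsto (\psi(x) \psi'(y))^{-1} \psi''(xy)$ is continuous with
values in the countable set $Z$, and hence is constant on a connected
neighbourhood of $(a,b)$. Thus,
\begin{equation}\label{eqn:lift}
\psi''(xy) = \psi(x) \, \psi'(y) \, z
\end{equation}
for some $z \in Z$ and all $(x,y)$ near $(a,b)$. So $S$ is locally
cancellative. Also, any compact subset of $S$ is a finite union of
compact sets which embed into $G$. By the sum theorem for covering
dimension, $\dim(S) \leq \dim(G)$.

(i)$\Rightarrow$(ii) We use the notation of Subsection
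\ref{subsec:aff}, with $D$ as in Lemma \ref{lem:dev}. The elements
$h_\delta(1)$ form a countable central subgroup $Z$ of $G$, and $D$
descends to a homomorphism $\varphi_0 : J \to G/Z$.

Fix $c \in J$. For any $s \in S$ and $y \in J$, we have
$$
\varphi_0(c) \, \varphi_0(sy) = \varphi_0(csy)
= \varphi_0(cs) \, \varphi_0(y).
$$
Hence $\varphi(s) := \varphi_0(sy) \, \varphi_0(y)^{-1}$ does not depend
on $y$. The map $\varphi$ is a homomorphism, since
$$
\varphi(st) \, \varphi_0(c) = \varphi_0(stc)
= \varphi(s) \, \varphi_0(tc)
= \varphi(s) \, \varphi(t) \, \varphi_0(c).
$$
Choose a representative $g_c \in G$ of $\varphi_0(c)$. Given $a \in S$,
let $\psi$ be the composition of $D$ with a local section of $\pi$ near
$ac$. Then
\begin{equation}\label{eqn:chart}
x \longmapsto \psi(xc) \, g_c^{-1}
\end{equation}
is a local lift of $\varphi$. It is injective near $a$, by local
cancellation. This proves (ii).

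The group $G$ just constructed has dimension $n$. We have seen that
$\dim(S) \leq n$, and equality holds because $I$ is a manifold of
dimension $n$ (Proposition \ref{prop:grp}). Any subspace of $S$
homeomorphic to $\bR^n$ is a carrier; so $I$ is exactly the set of
points at which $S$ is locally Euclidean of dimension $n$. If $a \in I$,
then (\ref{eqn:chart}) is a local homeomorphism at $a$, by Theorem
\ref{thm:open}. Any two local lifts differ locally by a constant element
of $Z$, since $Z$ is countable. So they define an analytic structure on
$I$, and the product is analytic by (\ref{eqn:lift}).
\end{proof}

\begin{remarks}\label{rem:glob}
(i) If $S$ has an identity element and $I = S$, then $S$ is a group.
Indeed, the unit group $H$ is a neighbourhood of $1$ by Theorem
\ref{thm:open}~(iii). Since translations are open, the cosets $aH$ form
a partition of the connected space $S$ into open subsets.

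\smallskip

\noindent
(ii) If $S$ is locally compact, then the injective local lifts restrict
to topological embeddings of compact neighbourhoods. Thus, $S$ is
locally metrizable, and embeds locally into $\bR^n$.

\smallskip

\noindent
(iii) The germs of local lifts form a covering space of $S$. If every
covering of $S$ is trivial, we obtain a global lift $\Phi : S \to G$. By
(\ref{eqn:lift}), it satisfies $\Phi(xy) = \Phi(x) \Phi(y) z$ for a
constant $z \in Z$. Then $x \mapsto \Phi(x) z$ is a continuous, locally
injective homomorphism from $S$ to $G$ itself.
\end{remarks}

\begin{example}\label{ex:dim}
For any integer $r \geq 1$, the set
$$
S_r := \{ (t, x_1, \ldots, x_r) ~\vert~ t \geq 0, \;
0 \leq x_j \leq \max(t - j, 0) \text{ for all } j \}
$$
is a closed submonoid of $\bR^{r+1}$, connected and locally connected.
It has dimension $r + 1$, but is a half-line near the origin. So the
regular ideal need not be dense.

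With infinitely many coordinates $x_j$ and the product topology, the
same formula defines a locally compact, connected, locally connected,
cancellative monoid in which every point has a finite-dimensional
neighbourhood. These dimensions are unbounded, so that this monoid is
not locally modelled on any Lie group. Thus, the bound on dimensions in
Theorem \ref{thm:glob} has to be uniform.
\end{example}

\subsection{Some applications}
\label{subsec:app}

As for groups in \cite{GP57}, local connectedness may be achieved by
refining the topology. The \emph{path topology} of a space is the one
having as a basis the path components of its open subsets.

\begin{corollary}\label{cor:path}
Let $S$ be a path-connected, locally cancellative topological semigroup
of finite dimension. Then $S$, equipped with the path topology,
satisfies the conditions of Theorem \ref{thm:glob}.
\end{corollary}

\begin{proof}
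Paths remain continuous for the path topology, which is therefore
path-connected and locally path-connected. The product remains
continuous, since the product of two path-connected subsets is
path-connected; it is still locally cancellative. Finally, both
topologies agree on any subset which is compact for the finer one. So
the dimension does not increase.
\end{proof}

This applies, for example, to any path-connected, finite-dimensional
set of injective holomorphic self-maps of a domain in $\bC^r$ which is
stable under composition (with the compact-open topology). Indeed, left
cancellation follows from injectivity, and right cancellation from the
identity theorem.

Next, we turn to monoids. A \emph{one-parameter semigroup} of a
topological monoid $M$ is a continuous homomorphism
$\sigma : [0,\infty) \to M$ such that $\sigma(0) = 1$. Mostert and
Shields constructed such homomorphisms under compactness assumptions
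\cite{MS60}. In our setting, Theorem \ref{thm:glob} makes available the
tangent cone of the Lie theory of semigroups (see \cite{HHL89}), and
with it, the possibility of averaging.

\begin{corollary}\label{cor:cone}
Let $M$ be a locally compact, locally connected, locally cancellative
monoid of finite dimension.

\smallskip

\noindent
{\rm (i)} The one-parameter semigroups of $M$ are parametrized by a
closed convex cone $\Gamma$ in a finite-dimensional Lie algebra, in such
a way that $\sigma_{sX}(t) = \sigma_X(st)$ for $s \geq 0$, and
$$
\sigma_{X+Y}(t) = \lim_{j \to \infty}
\big( \sigma_X(t/j) \, \sigma_Y(t/j) \big)^j
$$
for $X, Y \in \Gamma$ and all sufficiently small $t \geq 0$.

\smallskip

\noindent
{\rm (ii)} Assume that the unit group of $M$ is not open. Let $K$ be a
compact group acting continuously on $M$ by automorphisms. Then there
exists a one-parameter semigroup $\sigma$ such that $\sigma(t)$ is fixed
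by $K$, and is not a unit, for all $t > 0$.
\end{corollary}

\begin{proof}
(i) Apply Theorem \ref{thm:glob} to the connected component of $1$, an
open submonoid. This yields an injective local lift $\iota : U \to G$
near $1$, which we normalize by $\iota(1) = 1$. Choose a compact
connected neighbourhood $N$ of $1$ such that $NN \subset U$. Since $Z$
is countable, $\iota(xy) = \iota(x) \iota(y)$ for all $x, y \in N$.
Since $\iota$ embeds the compact set $NN$, there exists a neighbourhood
$\Omega$ of $1$ in $G$ such that $NN \cap \iota^{-1}(\Omega) \subset N$.
So the compact set $\Sigma := \iota(N)$ satisfies
\begin{equation}\label{eqn:sig}
\Sigma \Sigma \cap \Omega \subset \Sigma.
\end{equation}
Choose a norm on the Lie algebra $\fg$ of $G$, and $\rho > 0$ such that
$\exp(X) \in \Omega$ whenever $|X| < \rho$. Put
$$
\Gamma := \{ X \in \fg ~\vert~ \exp(tX) \in \Sigma
\text{ for all small } t \geq 0 \}.
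$$

We claim that if $\exp(X_j) \in \Sigma$, $X_j \to 0$ and
$m_j X_j \to X$ for some positive integers $m_j$, then
$\exp(tX) \in \Sigma$ whenever $t \geq 0$ and $t|X| < \rho$. Indeed, for
large $j$, we have $\exp(i X_j) \in \Sigma$ for all integers
$0 \leq i \leq t m_j$, by (\ref{eqn:sig}) and induction on $i$. Now take
$i = \lfloor t m_j \rfloor$ and let $j \to \infty$.

With $X_j = X/j$, the claim shows that $\exp(X) \in \Sigma$ for all
$X \in \Gamma$ such that $|X| < \rho$; hence the cone $\Gamma$ is closed.
With $\exp(X_j) = \exp(X/j) \exp(Y/j)$, it shows that $\Gamma$ is stable
under addition.

For $X \in \Gamma$, the local homomorphism
$t \mapsto \iota^{-1}(\exp(tX))$ extends uniquely to a one-parameter
semigroup $\sigma_X$ of $M$. Every one-parameter semigroup arises in
this way from a unique $X$. For small $t$ and large $j$, the first $j$
powers of $\sigma_X(t/j) \sigma_Y(t/j)$ lie in $N$, by the induction
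above. So the product formula follows from the one in $G$.

(ii) Define an action of $K$ on $\Gamma$ by
$\sigma_{kX} = k \circ \sigma_X$. By (i), each $k \in K$ acts additively
and commutes with positive scalars; so the action extends to a linear
one on the span of $\Gamma$. It is continuous: given $X$, the
compactness of $K$ yields $t_0 > 0$ such that the points
$k \sigma_X(t)$, $k \in K$, $t \leq t_0$, all lie in a prescribed
neighbourhood of $1$. For a small enough neighbourhood, it follows that
$t_0 \, kX = \log \iota(k \sigma_X(t_0))$.

Consider the subspace $E := \Gamma \cap (-\Gamma)$. If $X \in E$ and
$|X| < \rho$, then $\iota^{-1}(\exp(X))$ is a unit, with inverse
$\iota^{-1}(\exp(-X))$. Conversely, assume that $\sigma_X(t)$ is a unit
for some $t > 0$. Then, for $0 \leq s \leq t$, the element $\sigma_X(s)$
has the inverse $\sigma_X(t-s) \sigma_X(t)^{-1}$, which tends to $1$ as
$s \to 0$. So $\exp(-sX) \in \Sigma$ for small $s$, and $X \in E$.

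We now show that $\Gamma \neq E$. By assumption, there exists a sequence
of non-units $x_j \in N$ tending to $1$. Choose a complement $E'$ of $E$
in $\fg$. For large $j$, write
$$
\iota(x_j) = \exp(Y_j) \exp(X_j), \quad Y_j \in E', \; X_j \in E,
$$
where $Y_j, X_j \to 0$. Then $Y_j \neq 0$, as $x_j$ is not a unit.
Moreover, $\exp(Y_j) = \iota(x_j) \exp(-X_j)$ lies in $\Sigma$ by
(\ref{eqn:sig}). Passing to a subsequence, we may assume that
$\lfloor 1/|Y_j| \rfloor \, Y_j$ converges to a unit vector $Y \in E'$.
By the claim, $Y \in \Gamma \setminus E$.

The image of $\Gamma$ in $\fg/E$ is a closed convex cone containing no
line. So some linear form $\ell$ on $\fg$ vanishes on $E$ and is
positive on $\Gamma \setminus E$. The latter set is stable under $K$.
Hence the average
$$
\overline{Y} := \int_K kY \, dk
$$
is a fixed point of $K$ in $\Gamma$, and $\ell(\overline{Y}) > 0$. Thus,
$\overline{Y} \notin E$, and $\sigma_{\overline{Y}}$ has the required
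properties.
\end{proof}

We conclude with the announced case of the centralizing conjecture.
Recall that a compact monoid has a smallest ideal, and that this ideal
and the unit group are compact; also, every compact semigroup contains
an idempotent (see \cite{HM66}).

\begin{corollary}\label{cor:cent}
Let $S$ be a compact, connected, locally connected monoid of finite
dimension. Assume that the complement $M$ of its minimal ideal is a
cancellative subsemigroup. Then any compact group $K$ acting
continuously on $S$ by automorphisms fixes pointwise a compact,
connected, commutative submonoid which meets the minimal ideal. In
particular, the centralizer of the unit group contains such a submonoid.
\end{corollary}

\begin{proof}
As $M$ is non-empty, $S$ is not a group, and $M$ is an open submonoid
which contains all units of $S$. The unit group is a proper closed
subset of the connected space $S$, and hence is not open. So Corollary
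\ref{cor:cone}~(ii) applies to $M$. Let $A$ be the closure in $S$ of the
image of the resulting one-parameter semigroup $\sigma$. Then $A$ is a
compact, connected, commutative submonoid, fixed pointwise by $K$.

The compact semigroup $\sigma(1) A$ contains an idempotent $e$. We have
$e \neq 1$, since $\sigma(1)$ is not a unit and $A$ is commutative. But
$1$ is the only idempotent of the cancellative monoid $M$. Thus, $e$
lies in the minimal ideal. For the last assertion, let the unit group
act by conjugation.
\end{proof}

\end{document}
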